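\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\QH}{\mathsf{QH}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\tw}{\mathsf{tw}^{\pi}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
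\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Automatic split-generation via line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz and Sheridan proved that a subcategory of the Fukaya category of a Calabi--Yau manifold split-generates as soon as it matches a split-generating category of coherent sheaves on a maximally unipotent mirror. We give a short proof of their theorem, from a subset of their hypotheses. The main step is to restrict the categorical Kodaira--Spencer class to the homogeneous coordinate ring of the mirror, where the Leibniz rule turns it into the classical \v{C}ech cocycle. This removes the global Hochschild--Kostant--Rosenberg theorem and its multiplicative refinement from the argument. In contrast with the later proofs of Ganatra and Sanda, no use is made of homological smoothness or of the Mukai pairing.
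\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Standing assumptions}\label{subsec:setup}

We work in the setting of \cite{PS}. The coefficient field $\K$ is a Novikov field, with parameter $q$, over a field $\Bbbk$ of characteristic zero. We write $\xi$ for its derivation $q\partial_q$.

On the symplectic side, $(X,\omega)$ is a closed connected symplectic $2n$-manifold with $c_1(TX)=0$, and $\cF$ is its Fukaya category. As in \cite{PS}, any construction of $\cF$ is allowed, provided that it has certain formal properties. These are hypotheses of the theorems below, and the ones we use are recalled in \S\ref{sec:fuk}.

On the algebraic side, $Y$ is a smooth projective $\K$-scheme of dimension $n$ with trivial canonical sheaf, $\cT$ is its tangent sheaf over $\K$, and $\cD$ is a dg enhancement of $D^bCoh(Y)$. The enhancement is split-closed \cite[\S 5]{SeiK3}, and any two are quasi-equivalent \cite[Theorem 8.13]{LO}. One calls $X$ and $Y$ \emph{homologically mirror} if $\cD$ is quasi-equivalent to the split-closed triangulated envelope $\tw\cF$.

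\subsection{Maximally unipotent monodromy}\label{subsec:mum}

Base change along $c\mapsto c+\varepsilon\,\xi(c)$ produces a first-order deformation of $Y$. Its class $\kappa\in H^1(Y,\cT)$ is the classical Kodaira--Spencer class of $\xi$. To write it down, cover $Y$ by affine open sets $U_\alpha$. By smoothness, $\xi$ extends to a derivation $\xi_\alpha$ of $\cO(U_\alpha)$, and $f\mapsto f+\varepsilon\,\xi_\alpha(f)$ trivializes the deformation over $U_\alpha$. So, up to a conventional sign, $\kappa$ is represented by the \v{C}ech cocycle
\begin{equation}\label{eqn:kappa}
\kappa_{\alpha\beta}=\xi_\beta-\xi_\alpha .
\end{equation}

\begin{defn}[\cite{PS}]
$Y$ is \emph{maximally unipotent} if $\kappa^n\neq 0$ in $H^n(Y,\wedge^n\cT)$.
\end{defn}

(The definition in \cite{PS} is phrased with $\partial_q$, which only rescales $\kappa$.)

\subsection{Main theorem}

\begin{defn}[\cite{PS}]
\emph{Core HMS} holds for $X$ and $Y$ if $Y$ is maximally unipotent and there is an $A_\infty$ quasi-equivalence $\psi\colon\cA\to\cB$ from a full subcategory $\cA\subset\cF$ to a full subcategory $\cB\subset\cD$ which split-generates $\cD$.
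\end{defn}

We reprove both of the main results of \cite{PS}.

\begin{main}\label{thm:gen}
Under core HMS, $\cA$ split-generates $\cF$, and $\psi$ extends to a quasi-equivalence $\tw\cF\to\cD$.
\end{main}

\begin{main}\label{thm:nondeg}
Suppose that $Y$ is maximally unipotent and homologically mirror to $X$. Then $\cF$ is non-degenerate: the open-closed map hits the unit of quantum cohomology.
\end{main}

\subsection{Relation to earlier proofs}

Any $\K$-linear $A_\infty$ category $\cC$ has a Kodaira--Spencer class $\KS(\cC)\in\HH^2(\cC)$. Perutz and Sheridan use Abouzaid's criterion \cite{Abo} to reduce their theorems to the implication
\begin{equation}\label{eqn:goal}
\kappa^n\neq0\quad\Longrightarrow\quad\KS(\cD)^n\neq0 .
\end{equation}
This reduction is short. We repeat it in \S\ref{sec:gen} and claim no novelty for it. The work lies in \eqref{eqn:goal}. In \cite{PS} the ring $\HH^\bullet(\cD)$ is computed completely: $\kappa$ is followed through comparison isomorphisms due to Swan, Gerstenhaber--Schack and Lowen--Van den Bergh \cite{Swa,GS,LV}, and products are handled by the theorem of Calaque--Van den Bergh \cite{CV}, first claimed by Kontsevich, that the Hochschild--Kostant--Rosenberg (HKR) map becomes multiplicative after a Todd twist.

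Our proof of \eqref{eqn:goal}, in \S\ref{sec:lines}, rests on two observations. First, any ring homomorphism out of $\HH^\bullet(\cD)$ can certify that a power is non-zero, so we may restrict cochains to the ordinary category formed by the powers of an ample line bundle. There, one explicit coboundary identifies $\KS(\cD)$ with a lift of \eqref{eqn:kappa}. Second, only the top power matters. It lies in the corner of a \v{C}ech spectral sequence, where no differential can reach it, so neither a degeneration theorem nor a Todd class is needed. Apart from basic homological algebra, the argument quotes only the Morita invariance of Hochschild cohomology and the 1962 HKR theorem for a smooth \emph{affine} algebra.

Ganatra \cite{Gan} and Sanda \cite{San} found a different route to automatic generation. It combines the homological smoothness of $\cD$, Shklyarov's theorem that the Mukai pairing of a smooth proper category is non-degenerate \cite{Shk}, and a further Floer-theoretic identity, which says that the open-closed map carries the Mukai pairing to the Poincar\'e pairing. Their results do not need maximal unipotence, and they extend beyond the Calabi--Yau case. However, the further identity is not among the properties assumed in \cite{PS}, and it does not follow from them (Example \ref{ex:model}). Our proof uses none of these three ingredients. Appendix \ref{app}, on which Theorems \ref{thm:gen} and \ref{thm:nondeg} do not depend, shows that the Mukai pairing can also be avoided when maximal unipotence is dropped: it is enough to know that the coproduct is non-zero.

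The tools of \S\ref{sec:lines} have been used before. The category of powers of a line bundle is a $\Z$-algebra in the sense of Bondal--Polishchuk \cite{BP}, and its role in deformation theory is studied by De Deken--Lowen \cite{DL}. Local-to-global spectral sequences for Hochschild cohomology appear in \cite{Swa,Low}.

\section{The Fukaya category}\label{sec:fuk}

Everything in this section is contained in, or follows at once from, the assumptions of \cite[\S 2]{PS}. For constructions of Fukaya categories and their string maps, see \cite{SheBig,GaSh,AFOOO}.

\subsection{Quantum cohomology and the open-closed map}

Quantum cohomology is $\QH^\bullet(X)=H^\bullet(X;\K)$, with product $\star$, unit $e$ and Poincar\'e pairing $\langle-,-\rangle$. As $X$ is connected, $\QH^0(X)=\K e$.

The $A_\infty$ category $\cF$ is $\K$-linear, $\Z$-graded, uncurved, cohomologically unital and proper. We grade Hochschild homology cohomologically. There is a linear map
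\[
\OC\colon\HH_\bullet(\cF)\to\QH^{\bullet+n}(X).
\]
For a full subcategory $\cA$, we also write $\OC$ for its composition with $\HH_\bullet(\cA)\to\HH_\bullet(\cF)$. We need three properties of this map.

\subsection{Weak proper Calabi--Yau structure}

Put $\phi(a)=\langle\OC(a),e\rangle$ for $a\in\HH_n(\cF)$.

\begin{itemize}
\item[(P1)] For all objects $K,L$, composition followed by $\phi$ is a perfect pairing between $\Hom^\bullet(K,L)$ and $\Hom^{n-\bullet}(L,K)$.
\end{itemize}

This condition passes to any full subcategory $\cA$. It says that $\phi$ identifies the diagonal bimodule of $\cA$ with its linear dual, shifted by $[-n]$. Taking Hochschild cohomology with these coefficients gives an isomorphism \cite[Lemma A.2]{SheFano}
\begin{equation}\label{eqn:dual}
\HH^{k}(\cA)\xrightarrow{\ \sim\ }\HH_{n-k}(\cA)^\vee,\qquad c\mapsto\phi(c\cap-).
\end{equation}

\subsection{Cardy relation}

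Let $\cY^l_K=\hom(K,-)$ and $\cY^r_K=\hom(-,K)$ be the Yoneda modules of an object $K$. There is a unital algebra map $\CO^0_K\colon\QH^\bullet(X)\to\Hom^\bullet(K,K)$. There is also a bimodule morphism of degree $n$, the coproduct $\Delta_K\colon\cF\to\cY^l_K\otimes_\K\cY^r_K$. For any full subcategory $\cA$ we therefore have maps
\[
\HH_{\bullet-n}(\cA)\xrightarrow{(\Delta_K)_*}H^\bullet(\cY^r_K\otimes_\cA\cY^l_K)\xrightarrow{\ \mu\ }\Hom^\bullet(K,K),
\]
where $\mu$ is $A_\infty$ composition. They are compatible with the inclusion of $\cA$ in $\cF$.

\begin{itemize}
\item[(P2)] $\mu\circ(\Delta_K)_*=(-1)^{n(n+1)/2}\,\CO^0_K\circ\OC$.
\end{itemize}

\subsection{The Kodaira--Spencer class}

Let $\cC$ be a $\K$-linear $A_\infty$ category. Choose homogeneous bases of its morphism spaces, and apply $\xi$ to the structure constants of the operations $\mu^*$. The result is a Hochschild cocycle $\xi(\mu^*)$, whose class is $\KS(\cC)\in\HH^2(\cC)$. This class is independent of the bases (Lemma \ref{lem:nat}), and it restricts to the class of any full subcategory.

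\begin{itemize}
\item[(P3)] $\OC(\KS(\cF)\cap b)=[\omega]\star\OC(b)$ for all $b\in\HH_\bullet(\cF)$.
\end{itemize}

\begin{rmk}
In \cite{PS} it is assumed that $\OC(\CO(\alpha)\cap b)=\alpha\star\OC(b)$ and that $\CO([\omega])=\KS(\cF)$, where $\CO\colon\QH^\bullet(X)\to\HH^\bullet(\cF)$ is the closed-open map. Together these give (P3). We have no other use for $\CO$.
\end{rmk}

\section{Split-generation}\label{sec:gen}

In this section $\cA\subset\cF$ is any full subcategory.

\subsection{Abouzaid's criterion}

\begin{lem}[\cite{Abo}]\label{lem:abo}
If $\OC$ is non-zero on $\HH_{-n}(\cA)$, then $e\in\OC(\HH_{-n}(\cA))$ and $\cA$ split-generates $\cF$.
\end{lem}

\begin{proof}
Since $\QH^0(X)=\K e$, some $a\in\HH_{-n}(\cA)$ has $\OC(a)=e$. Fix an object $K$ of $\cF$, and consider the right $\cF$-module given by the bar complex
\[
M=\bigoplus_{\substack{d\ge0\\ L_0,\dots,L_d\in\cA}}\hom(L_d,K)\otimes\hom(L_{d-1},L_d)[1]\otimes\dots\otimes\hom(L_0,L_1)[1]\otimes\cY^r_{L_0}.
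\]
Composition defines a module map $\mu\colon M\to\cY^r_K$, and $M(K)=\cY^r_K\otimes_\cA\cY^l_K$. By (P2) there is a cocycle $z\in M(K)$ with $[\mu(z)]=\CO^0_K(e)=\id_K$.

Being a finite sum, $z$ lies in a submodule $M'$ obtained by bounding $d$ and confining the $L_i$ to a finite set. Filter $M'$ by $d$. By properness, each graded piece is quasi-isomorphic to a finite sum of shifted Yoneda modules of objects of $\cA$. So $M'$ is in the triangulated envelope of $\cA$. By the Yoneda lemma, $z$ defines a morphism $\cY^r_K\to M'$ whose composition with $\mu$ is the identity in cohomology. Thus $K$ is a summand of $M'$.
\end{proof}

\subsection{The top power of the Kodaira--Spencer class}

\begin{lem}[compare \cite{PS}]\label{lem:top}
If $\KS(\cA)^n\neq0$, then $\OC$ is non-zero on $\HH_{-n}(\cA)$.
\end{lem}

\begin{proof}
By \eqref{eqn:dual} there is $a\in\HH_{-n}(\cA)$ with $\phi(\KS(\cA)^n\cap a)\neq0$. Applying (P3) $n$ times, we get
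\[
0\neq\langle\OC(\KS(\cA)^n\cap a),e\rangle=\langle[\omega]^{\star n}\star\OC(a),e\rangle .
\]
Hence $\OC(a)\neq0$.
\end{proof}

\section{Line bundles}\label{sec:lines}

\subsection{Functoriality}

For an $A_\infty$ functor $F\colon\cC\to\cC'$, let $CC^\bullet(\cC,\cC')$ be the Hochschild complex of $\cC$ with coefficients in $\cC'$, pulled back along $F$. This is the endomorphism complex of $F$, so its cohomology is an algebra. Composition with $F$ on either side gives algebra homomorphisms \cite[\S 1e]{SeiBook}
\[
\HH^\bullet(\cC)\xrightarrow{\ F_*\ }\HH^\bullet(\cC,\cC')\xleftarrow{\ F^*\ }\HH^\bullet(\cC').
\]
We use Morita invariance in the following form \cite{Kel}, \cite[\S 4]{SheForm}: \emph{if $F$ is cohomologically full and faithful and its image split-generates $\cC'$, then $F^*$ is an isomorphism.}

\begin{lem}[compare {\cite[\S 4]{SheForm}}]\label{lem:nat}
For every $F$, we have $F_*\KS(\cC)=F^*\KS(\cC')$.
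\end{lem}

\begin{proof}
Write the functor equation
\[
\sum\mu_{\cC'}\bigl(F(\dots),\dots,F(\dots)\bigr)=\sum\pm F\bigl(\dots,\mu_\cC(\dots),\dots\bigr)
\]
in the chosen bases, and apply $\xi$. The terms in which $\xi$ falls on $\mu_{\cC'}$ make up $F^*\xi(\mu_{\cC'})$. Those in which it falls on $\mu_\cC$ make up $F_*\xi(\mu_\cC)$. The rest make up, up to sign, the coboundary of $\xi(F)\in CC^1(\cC,\cC')$.
\end{proof}

\subsection{A double complex}

Fix a very ample line bundle $\cL$ on $Y$ and sections $s_0,\dots,s_r$ with no common zero. The sets $U_\alpha=\{s_\alpha\neq0\}$ form an affine cover. We are free to choose the enhancement $\cD$, and we take the \v{C}ech model \cite[\S 5]{SeiK3}. It consists of twisted complexes of vector bundles, and the morphism complex between two bundles is the \v{C}ech complex of their Hom sheaf for this cover.

For an open set $U\subset Y$, let $\cS_U$ be the ordinary $\K$-linear category with objects $i\in\Z$ and morphisms
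\[
\cS_U(i,j)=\Gamma(U,\cL^{j-i}),
\]
composed by multiplication. Put $\cS=\cS_Y$. Global sections are \v{C}ech $0$-cocycles, so $i\mapsto\cL^i$ defines a dg functor $\iota\colon\cS\to\cD$. By definition, $CC^\bullet(\cS,\cD)$ is the total complex of
\begin{equation}\label{eqn:double}
C^{p,k}=\prod_{\alpha_0<\dots<\alpha_p}CC^k\bigl(\cS,\cS_{U_{\alpha_0}\cap\dots\cap U_{\alpha_p}}\bigr).
\end{equation}
Here the \v{C}ech differential $\check d$ raises $p$, and the Hochschild differential $\delta$ raises $k$. The product is
\[
(xy)_{\alpha_0\dots\alpha_{p+p'}}=\pm\,x_{\alpha_0\dots\alpha_p}\cup y_{\alpha_p\dots\alpha_{p+p'}},
\]
with a sign depending only on the bidegrees.

Let $U$ be an intersection of one or more of the $U_\alpha$, and put $R_U=\bigoplus_{m\in\Z}\Gamma(U,\cL^m)$. A degree-preserving $\K$-linear derivation $v$ of $R_U$ is a Hochschild $1$-cocycle on $\cS_U$, and hence on $\cS$. Its degree-zero part is a vector field $\bar v$ on $U$.

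\begin{lem}\label{lem:local}
There are isomorphisms $\HH^k(\cS,\cS_U)\cong\Gamma(U,\wedge^k\cT)$, compatible with restriction to smaller intersections, under which $[v_1\cup\dots\cup v_k]$ corresponds to $\bar v_1\wedge\dots\wedge\bar v_k$.
\end{lem}

\begin{proof}
We show that both restriction maps
\[
\HH^\bullet(\cS,\cS_U)\longleftarrow\HH^\bullet(\cS_U)\longrightarrow\HH^\bullet(\cO(U))
\]
are isomorphisms. The right-hand one is restriction to the object $0$. It is an isomorphism because $\cL|_U$ is trivial, so that all objects of $\cS_U$ are isomorphic.

For the left-hand one, write $U=\{s\neq0\}$ with $s\in\Gamma(Y,\cL^m)$ a product of some of the $s_\alpha$. By \cite[Lemma II.5.14]{Har},
\[
\cS_U(i,-)=\varinjlim_N\ \cS(i-Nm,-),
\]
where the transition maps are multiplication by $s$. So $\cS_U(i,-)$ is a filtered colimit of representable $\cS$-modules, and hence flat. Since $s$ is invertible in $\cS_U$, the same formula gives $\cS_U\otimes_\cS\cS_U=\cS_U$. Consequently $\cS_U\otimes_\cS\mathrm{Bar}(\cS)\otimes_\cS\cS_U$ is a projective resolution of the diagonal $\cS_U$-bimodule, and its natural map to $\mathrm{Bar}(\cS_U)$ is a homotopy equivalence. Applying bimodule homomorphisms into $\cS_U$ proves the claim.

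The affine HKR theorem \cite{HKR} says that, for the smooth algebra $\cO(U)$, the cup product of derivations induces an isomorphism $\Gamma(U,\wedge^k\cT)\cong\HH^k(\cO(U))$. This gives the required isomorphism, and the formula holds because both restriction maps preserve cup products of derivations. Finally, $R_U=\cO(U)[s_\alpha^{\pm1}]$ whenever $U\subset U_\alpha$. So every vector field has the form $\bar v$, and $v$ localizes to smaller intersections. Compatibility with restriction therefore follows from the formula (for $k=0$ it is clear).
\end{proof}

\subsection{Non-vanishing}

\begin{prop}\label{prop:key}
If $\kappa^n\neq0$, then $\KS(\cD)^n\neq0$.
\end{prop}

\begin{proof}
Choose $\xi_\alpha$ as in \S\ref{subsec:mum}, and extend it to a derivation of $R_{U_\alpha}$ by
\[
D_\alpha(fs_\alpha^m)=\xi_\alpha(f)\,s_\alpha^m .
\]
On overlaps, $\theta_{\alpha\beta}=D_\beta-D_\alpha$ is a degree-preserving $\K$-linear derivation with $\bar\theta_{\alpha\beta}=\kappa_{\alpha\beta}$. So $\theta\in C^{1,1}$ is killed by both differentials.

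Choose bases of the morphism spaces of $\cS$, and let $\nabla$ be the operator which applies $\xi$ to coordinates. The only operation of $\cS$ is multiplication, so $\KS(\cS)$ is represented by
\[
c(a,b)=\nabla(ab)-\nabla(a)\,b-a\,\nabla(b).
\]
Both $D_\alpha$ and $\nabla$ satisfy the Leibniz rule over $\xi$ for multiplication by scalars. So $t_\alpha=D_\alpha-\nabla$ is $\K$-linear, and these maps define a cochain $t\in C^{0,1}$. As $D_\alpha$ is a derivation,
\[
(\delta t)_\alpha(a,b)=a\,t_\alpha(b)-t_\alpha(ab)+t_\alpha(a)\,b=c(a,b),
\qquad
(\check d t)_{\alpha\beta}=t_\beta-t_\alpha=\theta_{\alpha\beta}.
\]
Thus $\iota_*c$ is cohomologous to $\pm\theta$. Lemma \ref{lem:nat} gives $\iota^*\KS(\cD)=\pm[\theta]$, and so
\[
\iota^*\bigl(\KS(\cD)^n\bigr)=\pm[\theta^n]\in\HH^{2n}(\cS,\cD).
\]

It remains to see that $[\theta^n]\neq0$. Filter \eqref{eqn:double} by $p$. The filtration is finite, and by Lemma \ref{lem:local} its spectral sequence has
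\[
E_2^{p,k}=H^p(Y,\wedge^k\cT).
\]
The cocycle $\theta^n$ lies in $C^{n,n}$ and has components $\pm\,\theta_{\alpha_0\alpha_1}\cup\dots\cup\theta_{\alpha_{n-1}\alpha_n}$. By Lemma \ref{lem:local} again, its class in $E_2^{n,n}$ is $\pm\kappa^n$, which is non-zero. For $\rho\geq2$, the differential $d_\rho$ arriving in position $(n,n)$ starts from position $(n-\rho,n+\rho-1)$. That group vanishes, because $\cT$ has rank $n$. Hence $\theta^n$ has non-zero class in $E_\infty^{n,n}$, and is not a coboundary.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:gen} and \ref{thm:nondeg}}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Regard $\psi$ as a functor $\cA\to\cD$. It is cohomologically full and faithful with split-generating image, so $\psi^*$ is injective. By Lemma \ref{lem:nat} and Proposition \ref{prop:key},
\[
\psi_*\bigl(\KS(\cA)^n\bigr)=\psi^*\bigl(\KS(\cD)^n\bigr)\neq0 .
\]
So $\KS(\cA)^n\neq0$. Lemmas \ref{lem:top} and \ref{lem:abo} show that $e\in\OC(\HH_{-n}(\cA))$ and that $\cA$ split-generates $\cF$.

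The functors $\tw\cF\leftarrow\tw\cA\to\tw\cD\simeq\cD$, induced by the inclusion and by $\psi$, are now both quasi-equivalences. Inverting the first gives the extension of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
The functor $\cF\to\tw\cF\simeq\cD$ exhibits core HMS with $\cA=\cF$. The preceding proof then gives $e\in\OC(\HH_{-n}(\cF))$.
\end{proof}

\appendix

\section{Without maximal unipotence}\label{app}

\subsection{A formal counterexample}

The properties listed in \cite[\S 2]{PS} imply neither the compatibility of $\OC$ with the Mukai pairing, nor generation by smooth subcategories.

\begin{example}\label{ex:model}
Let $n\geq1$, and take any $X$ as in \S\ref{subsec:setup}. Let $\cE$ be the extension of scalars to $\K$ of the dg derived category of a smooth projective Calabi--Yau $n$-fold over $\Bbbk$. In place of the Fukaya category, let $\cF$ be two copies of $\cE$ with no non-zero morphisms between them. Let $\tau$ be the sum of the two Serre traces on $\HH_\bullet(\cF)$, and let $\mathrm{pt}\in\QH^{2n}(X)$ be the class of a point. Define
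\[
\OC(a)=\tau(a)\,\mathrm{pt},\qquad\CO(\alpha)=\langle\alpha,\mathrm{pt}\rangle\cdot1,\qquad\Delta_K=0 .
\]
Then $\CO$ is a unital algebra map, $\OC$ is a module map dual to it, and $\phi=\tau$. Both sides of the Cardy relation vanish. Also $\CO([\omega])=0=\KS(\cF)$, since $\cF$ is defined over $\Bbbk$. So all the properties of \cite[\S 2]{PS} hold. But $\langle\OC(a),\OC(b)\rangle$ is identically zero, whereas the Mukai pairing is not. Each copy of $\cE$ is homologically smooth, and neither split-generates.
\end{example}

\subsection{A non-zero coproduct suffices}

In the Calabi--Yau case, Ganatra and Sanda prove that a non-zero homologically smooth subcategory split-generates. (Smoothness means that the diagonal bimodule is perfect.) The following shows that a vanishing coproduct, as in Example \ref{ex:model}, is the only obstruction to deducing this from (P1) and (P2). The proof combines the Cardy relation with Van den Bergh's duality \cite{VdB}, much as Ganatra does for wrapped Fukaya categories in \cite{GanThesis}.

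\begin{prop}\label{prop:smooth}
Assume \textup{(P1)} and \textup{(P2)}, and let $\cA\subset\cF$ be a homologically smooth full subcategory. Suppose that for some $K\in\cA$ the restriction of $\Delta_K$ is non-zero in the derived category of $\cA$-bimodules. Then $e\in\OC(\HH_{-n}(\cA))$, and $\cA$ split-generates $\cF$.
\end{prop}

\begin{proof}
We may compute with a dg model of $\cA$. By (P1) and properness, $\cY^l_L\otimes_\K\cY^r_{L'}\simeq\Hom_\K(\cY^r_L,\cY^r_{L'})[-n]$, naturally in $L,L'\in\cA$. So the bimodule dual of the diagonal is
\[
\cA^!(L,L')=\RHom_{\cA^e}(\cA,\cY^l_L\otimes_\K\cY^r_{L'})\simeq\RHom_\cA(\cY^r_L,\cY^r_{L'})[-n]\simeq\cA(L,L')[-n].
\]
Since the diagonal is perfect, for every bimodule $Q$ we get natural isomorphisms
\[
\HH_k(\cA,Q)\cong\Hom(\cA^!,Q[k])\cong\Hom(\cA,Q[k+n]).
\]
Let $a\in\HH_{-n}(\cA)$ correspond to the identity of $\cA$. By naturality $(\Delta_K)_*a$ corresponds to $\Delta_K$, so it is non-zero. Because $K\in\cA$, the map $\mu\colon\cY^r_K\otimes_\cA\cY^l_K\to\hom(K,K)$ is a quasi-isomorphism. Now (P2) gives $\CO^0_K(\OC(a))\neq0$, and Lemma \ref{lem:abo} applies.
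\end{proof}

\begin{rmk}
The hypothesis on $\Delta_K$ cannot be weakened: if $\OC(a)=e$ for some $a\in\HH_{-n}(\cA)$, then (P2) forces it for every non-zero $K\in\cA$. It holds automatically when $\cF$ is cyclic and $\Delta_K$ is defined as the adjoint of the $A_\infty$ operations, as in \cite[\S 2]{San}. In that case its leading term sends $\id_K$ to the copairing of the perfect pairing on $\Hom^\bullet(K,K)$.
\end{rmk}

\end{document}
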